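# THE FIRST ECLIPSE DETERMINES THE FALL

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Release three bodies from rest with a given energy and record the first collinear configuration they form. We show that this configuration determines the initial triangle, whatever the masses. The resulting map, the syzygy map of Moeckel, Montgomery and Venturelli, is a homeomorphism onto an open disc which contains every collision and stays off the boundary of the Hill region. The map is also an embedding for $N$ bodies in dimension $N-1$, in particular for four bodies in space. The proof rests on the convexity of the potential in the squared mutual distances.*

## 1. The First Eclipse Determines the Fall.

A *fall*, or brake orbit, is a solution of the Newtonian $N$-body problem whose velocities all vanish at time $0$. An *eclipse*, or syzygy, of three bodies is a collinear configuration. Collisions count as eclipses. Write $U=\sum_{i<j} m_im_j/r_{ij}$. A fall has negative energy, which we scale to $-1$. It then starts on the surface $U=1$ and stays in the Hill region $U\ge 1$.

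We identify congruent labelled configurations, reflections included. The non-collinear triangles with $U=1$ form an open disc $\mathcal Z^\circ$. The collinear configurations form a plane, with triple collision at the origin and the binary collisions along three rays. The fall from a triangle of $\mathcal Z^\circ$ reaches an eclipse in finite time. The *syzygy map* $\mathcal S$ sends the triangle to this first eclipse.

**Theorem 1.** *For any three positive masses the following hold.*

*(a) $\mathcal S$ is a homeomorphism from $\mathcal Z^\circ$ onto an open subset $\Omega$ of the collinear plane.*

*(b) $\Omega$ contains triple collision, which is the image of the equilateral triangle, and all binary collisions. Over the rest of $\Omega$ the map is an analytic diffeomorphism.*

*(c) The closure of $\Omega$ lies in $U>1$, so $\mathcal S$ is not onto the collinear Hill region. The boundary of $\Omega$ consists of three disjoint arcs, traced by the first focal points of the collinear falls.*

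Focal points are defined in section 4.

The map was introduced by Moeckel, Montgomery and Venturelli [2012]. They proved that it is continuous away from the equilateral triangle, and that its image contains a neighborhood of the binary collision rays. They obtained continuity at the equilateral triangle for an open set of masses, and gave numerical evidence that the map is not onto. They left open whether it is one-to-one, whether it is continuous for all masses, and what its image is. Theorem 1 answers these three questions. To our knowledge injectivity was not known for any choice of masses.

## 2. Motivation.

The free-fall problem asks how the fate of three dropped bodies depends on the initial triangle. Since Agekyan and Anosova [1967] it has been studied mainly by computer. The pictures show a disc of triangles cut up by curves of binary collision orbits (Tanikawa, Umehara and Abe [1995]).

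Theorem 1 gives the first layer of this picture for all masses. The triangles whose first eclipse is a binary collision form exactly three arcs issuing from the equilateral triangle. With that triangle they make a closed infinite tripod in $\mathcal Z^\circ$, which has three complementary components. Since $\Omega$ meets all three sectors of the collinear plane, each component corresponds to one choice of the body which lies in the middle at the first eclipse.

A second motivation is geometric. Falls are geodesics of the Jacobi–Maupertuis metric issuing from the boundary of the Hill region. Moeckel, Montgomery and Venturelli showed that some brake-to-syzygy arcs minimize length. Montgomery [2023] showed, by minimization, that falls pass through every point of the $N$-body Hill region. These are existence theorems. We will see that for $N$ bodies in dimension $N-1$ every fall minimizes until it degenerates, and that the minimizer is unique.

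Our starting point is Montgomery [2001]. He forced eclipses by means of a second order equation with a positive coefficient for the normalized area. He obtained the positivity from the strict convexity of $U$ in the squared side lengths, applied along lines through the Lagrange point. We apply the same convexity between arbitrary paths, and use a matrix version of the equation.

Convexity in the squared distances has also served to identify relative equilibria as action minimizers (Barutello and Terracini [2004], Chenciner and Féjoz [2009]). For a recent uniqueness theorem at fixed period see [Eight, 2026]. Other properties of three-body falls are studied by Link, Osburg, Scholz and Quaschner [2026]. We use none of these four papers.

## 3. Intuition and the Cone of Shapes.

Let $N\ge3$ and $n=N-1$, and let $M$ be the total mass. We use the matrix notation of Albouy and Chenciner [1998].

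A configuration in $\mathbb R^d$, modulo translation, is a $d\times n$ matrix $X$ whose columns are normalized Jacobi vectors. The moment of inertia is $I=|X|^2=\operatorname{tr}X^TX$, and the kinetic energy is $\frac12|\dot X|^2$. There are fixed vectors $e_{ij}$ spanning $\mathbb R^n$ such that $x_i-x_j=Xe_{ij}$.

The *shape* of $X$ is its Gram matrix $B=X^TX$, which determines $X$ up to congruence. For $d\ge n$ the shapes fill the closed convex cone $\mathcal C$ of positive semidefinite $n\times n$ matrices. Its boundary $\partial\mathcal C$ consists of the *degenerate* shapes, those lying in a hyperplane of $\mathbb R^n$. All collisions are degenerate. For $N=3$, $\partial \mathcal C$ is the collinear plane.

The squared distances $s_{ij}=e_{ij}^TBe_{ij}$ are linear coordinates on the symmetric matrices. Thus
$$U(B)=\sum m_im_j\,s_{ij}^{-1/2}$$
is a continuous function $\mathcal C\to(0,\infty]$, strictly convex where it is finite. Newton's equations read
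$$\ddot X=-XA,\qquad A=A(B)=\sum m_im_j\,s_{ij}^{-3/2}\,e_{ij}e_{ij}^T>0. \tag{1}$$
For collision-free $B$, convexity says
$$U(B')\ge U(B)-\tfrac12\operatorname{tr}\big(A(B)(B'-B)\big). \tag{2}$$

Write $Y\oplus Y'$ for the configuration in $\mathbb R^{d+d'}$ obtained by stacking the rows of $Y$ and $Y'$. Shapes add under stacking, and so do kinetic energies. (This is the "leapfrog" device of distance geometry; see Bezdek and Connelly [2002].) The action is therefore convex along paths of shapes, and we should expect a solution to minimize for as long as it stays inside the cone. This gives uniqueness when the duration of the fall is prescribed.

Theorem 1 prescribes the energy instead. The link is that bodies at rest can be made to wait. Waiting shows that the least action is strictly concave in the duration, so the energy determines the duration.

## 4. A Foliation by Falls.

Let $B_0$ be a collision-free shape, with no condition on $U(B_0)$ for the moment. Let $X(t)$ be a fall from $B_0$, and $B(t)$ its shape. Define the $n\times n$ matrix $\Phi$ by
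$$\ddot\Phi=-\Phi A(B(t)),\qquad \Phi(0)=\mathrm{Id},\quad\dot\Phi(0)=0 .$$
Then $X(t)=X(0)\Phi(t)$. Let $T_*(B_0)>0$ be the supremum of the times up to which the fall exists without collision and $\Phi$ is invertible.

If $B_0$ is nondegenerate, $T_*$ is the time of first degeneration. If $B_0$ is degenerate, then so is the whole fall, and the rows of $\Phi$ describe its infinitesimal variations in a perpendicular direction. A point where $\det\Phi=0$ is then called a *focal point*.

We show in section 7 that $T_*$ is finite and that $B(t)$ has a degenerate limit $B(T_*)$. Put
$$\mathcal Z=\{U=1\}\subset\mathcal C,\qquad \mathcal Z^\circ=\mathcal Z\setminus\partial\mathcal C,\qquad \mathcal F=\{(B_0,t): B_0\in\mathcal Z,\ 0<t\le T_*(B_0)\}.$$
Extend the syzygy map to all $N$, and to all of $\mathcal Z$, by $\mathcal S(B_0)=B(T_*)$.

**Theorem 2.** *For any $N\ge 3$ positive masses, $T_*$ is continuous on $\mathcal Z$, and*
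$$F:\mathcal F\to\{B\in\mathcal C: U(B)>1\},\qquad F(B_0,t)=B(t),$$
*is a homeomorphism. The map $\mathcal S$ embeds $\mathcal Z$ as a closed subset of $\partial\mathcal C$, and takes $\mathcal Z^\circ$ onto an open subset $\Omega$ of $\partial\mathcal C$.*

The target of $F$ includes the collisions. For $N=4$ the theorem says that a tetrahedron dropped in space is determined by its energy and its first coplanar configuration. We make no claim in dimensions below $N-1$.

The Jacobi–Maupertuis length of a path in the Hill region is $\int\sqrt{2(U-1)}\,|dX|$.

**Corollary.** *Let $d\ge N-1$. Each shape $B$ with $U(B)>1$ is joined to $\mathcal Z$ by exactly one shortest path of shapes, the fall given by Theorem 2. (Paths are counted up to parametrization and up to motion within $\mathcal Z$, which has no length.) Its length $D(B)$ is the restriction of a convex function of the squared distances. The unique maximum of $D$ is at total collision, where*
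$$D(0)=\frac{\pi}{\sqrt{2M}}\Big(\sum_{i<j} m_im_j\Big)^{3/2}.$$

Both results come from one variational problem. For $B\in\mathcal C$ and $T>0$ set
$$\phi(B,T)=\inf \mathcal A(Y),\qquad \mathcal A(Y)=\int_0^T\Big(\tfrac12|\dot Y|^2+U(Y^TY)\Big)dt .$$
The infimum is over all $H^1$ paths $Y$, *in all dimensions $d$*, whose final shape is $B$. The initial point is free.

**Proposition.**

*(i) $\phi$ is continuous, is convex in $B$, and satisfies $\phi\le CT^{1/3}$, with $C$ depending only on the masses.*

*(ii) The infimum is attained in dimension $n$, and all minimizers have the same path of shapes. Their initial shape $\beta(B,T)$ depends continuously on $(B,T)$.*

*(iii) The minimizers are exactly the falls, of any energy, for which $T\le T_*$ and $B(T)=B$.*

*(iv) The function $E(B,T)=U(\beta(B,T))$ equals $\partial\phi/\partial T$. It decreases strictly from $U(B)$ to $0$ as $T$ runs from $0$ to $\infty$.*

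The proof is postponed to section 9. We record one consequence of minimality here. Let $Y$ be a minimizer without collision on $[0,T)$, and let $\eta(t)$ be an $H^1$ row vector vanishing near $T$. Comparing $Y$ with $Y\oplus\varepsilon\eta$ to order $\varepsilon^2$ gives
$$Q(\eta):=\int_0^T\big(|\dot\eta|^2-\eta A\eta^T\big)\,dt\ge0. \tag{3}$$
If there is no collision at time $T$, then (3) holds, by density, whenever $\eta(T)=0$.

## 5. Proof of Theorem 1.

We assume Theorem 2 and the Proposition. Part (a) is the case $N=3$ of Theorem 2.

*Collisions.* The equilateral triangle falls homothetically to triple collision, so $0\in\Omega$.

Let $B$ be a binary collision, say of bodies 1 and 2, and suppose $B\notin\Omega$. By Theorem 2, $B$ is reached by a collinear fall, which is a minimizer. The order of the bodies does not change during this fall, so body 3 is never between 1 and 2. Let $\rho>0$ be its distance from their center of mass. Then $m_1r_{13}+m_2r_{23}=(m_1+m_2)\rho$, and Jensen's inequality gives
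$$\frac{m_1}{r_{13}}+\frac{m_2}{r_{23}}\ge\frac{m_1+m_2}{\rho}.$$

Now turn the Jacobi vector $x_2-x_1$ through a right angle at all times, leaving the other Jacobi vector alone. The kinetic energy, $r_{12}$ and the final shape are unchanged. The new $r_{13}$ and $r_{23}$ both exceed $\rho$ before the collision. So the action has decreased, a contradiction.

*Part (c).* The set $\mathcal Z^\circ$ is dense in $\mathcal Z$ and $\mathcal S(\mathcal Z)$ is closed. Hence $\overline\Omega=\mathcal S(\mathcal Z)$, which lies in $U>1$. The boundary of $\Omega$ is the image of $\mathcal Z\setminus\mathcal Z^\circ$, which consists of three open arcs. This boundary contains no collision, since collisions lie in $\Omega$. So its points are focal points.

*Analyticity.* Consider a fall from $\mathcal Z^\circ$ whose first eclipse is not a collision. Rotate it so that this eclipse lies on the first axis. The rows of $X$ then satisfy $y_1\ne0$ and $y_2=0$ at time $T_*$.

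The angular momentum is zero, so $y_1\cdot\dot y_2=y_2\cdot\dot y_1=0$ at that time. Also $\dot y_2\neq0$, since $y_2$ is a nontrivial solution of the linear equation (1). Thus $\det X$ has a simple zero at $T_*$. It follows that $T_*$ and $\mathcal S$ are analytic near this fall.

It remains to see that $d\mathcal S$ is injective. Take a curve in $\mathcal Z^\circ$ whose tangent vector lies in the kernel, and rotate each of its falls as above. Let $\xi(t)$ and $\tau$ be the derivatives of $X(t)$ and $T_*$ along the curve. Put $\zeta=\xi+\tau\dot X$. This solves the linearized equations, and
$$\zeta(T_*)=0,\qquad \zeta(0)=\xi(0),\qquad\dot\zeta(0)=\tau\nabla U(X(0)).$$
Since the curve lies in $U=1$, we have $\langle\zeta(0),\dot\zeta(0)\rangle=0$. Integration by parts shows that the second variation of the action along $\zeta$ vanishes. That second variation is
$$Q(\zeta_1)+Q(\zeta_2)+\frac34\sum m_im_j\int_0^{T_*}s_{ij}^{-5/2}(\delta s_{ij})^2\,dt,$$
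where $\zeta_1,\zeta_2$ are the rows of $\zeta$ and $\delta s_{ij}=2\langle Xe_{ij},\zeta e_{ij}\rangle$. By (3), every $\delta s_{ij}$ vanishes identically. At $t=0$ this says that the tangent vector is zero. QED

## 6. Proof of the Corollary.

Define, on all of $\mathcal C$,
$$D(B)=\sup_{T>0}\big(\phi(B,T)-T\big).$$
As a supremum of convex functions, $D$ is convex.

Suppose $U(B)>1$. By (iv), the supremum is attained at the time $T(B)$ for which $E=1$. This is the duration of the fall of Theorem 2. Along any path with $\frac12|\dot Y|^2=U-1$, action minus duration equals Jacobi–Maupertuis length. So $D(B)$ is the length of that fall. The function $T(B)$ is continuous and tends to $0$ at points of $\mathcal Z$ (section 8). By (i), so does $D$.

Now take any path of finite length from $\mathcal Z$ to $B$ in the Hill region. Keep the part after its last visit to the level $U=1+\varepsilon$, and parametrize it so that $\frac12|\dot Y|^2=U-1$. This is an $H^1$ path of finite duration, along which $T(\cdot)$ has a positive lower bound.

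Cut the path into pieces of duration smaller than that bound. Consider a piece of duration $\tau$ and length $\ell$, from $B'$ to $B''$, and put $T''=T(B'')$. Preceding the piece by a minimizer for $(B',T''-\tau)$ gives
$$D(B'')=\phi(B'',T'')-T''\le\phi(B',T''-\tau)+(\ell+\tau)-T''\le D(B')+\ell .$$
Sum over the pieces and let $\varepsilon\to0$. The length of the path is at least $D(B)$.

If the length equals $D(B)$, equality holds for every piece. Each concatenation above is then a minimizer, so by (ii) each piece is the final segment of the fall to its endpoint. Working backwards from $B$, the path follows the fall until it reaches $\mathcal Z$.

Finally, let $B\neq0$. Stack a constant configuration of shape $B$ onto a minimizer for $(0,T)$. This keeps the kinetic energy and lowers $U$. Hence $\phi(B,T)<\phi(0,T)$, and $D(B)<D(0)$.

The regular simplex falls homothetically to total collision, so $D(0)$ is the length of its fall. Put $\Sigma=\sum m_im_j$. The simplex of side $r$ has $U=\Sigma/r$ and $I=\Sigma r^2/M$. Therefore
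$$D(0)=\sqrt{\Sigma/M}\int_0^\Sigma\sqrt{2(\Sigma/r-1)}\,dr=\pi\Sigma^{3/2}/\sqrt{2M}.$$
QED

## 7. A Riccati Equation.

Consider a fall from any collision-free shape $B_0$. On $[0,T_*)$ put $S=\Phi^{-1}\dot\Phi$. Then
$$\dot X=XS,\qquad \dot S+S^2=-A,\qquad S(0)=0. \tag{4}$$
The transpose of $S$ solves the same initial value problem, so $S$ is symmetric.

Equation (4) plays the part of the area equation of Montgomery [2001]. Its use to force a degeneration is not new: compare Montgomery [2019] and Tsygvintsev [2023]. We include the short argument because we need the behavior at the final time.

**Lemma.** *The time $T_*$ is finite, and $I$ is nonincreasing on $[0,T_*)$. The fall extends to an $H^1$ path of finite action on $[0,T_*]$, whose final shape is degenerate.*

*Proof.* By (4), $S\le0$. Hence $\dot I=2\operatorname{tr}(BS)\le0$. The mutual distances are therefore bounded, and $\operatorname{tr}A\ge a$ for some constant $a>0$. The trace $\theta=\operatorname{tr}S$ satisfies $\dot\theta\le-\theta^2/n-a$, so $T_*\le\frac\pi2\sqrt{n/a}$.

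The Lagrange–Jacobi identity reads $\ddot I=2U-4U(B_0)$. Together with $\dot I(0)=0$ and $\dot I\le0$, it gives
$$\int_0^{T_*}U\,dt\le 2U(B_0)T_* .$$
The kinetic energy is $U-U(B_0)$, so it is integrable as well, and $X$ has a limit at $T_*$.

If this limit is a collision, it is degenerate. Otherwise the solution continues past $T_*$. Then $\det\Phi(T_*)=0$, and the limit is again degenerate. QED

## 8. Proof of Theorem 2.

We assume the Proposition. By (ii) and (iii), for $B_0\in\mathcal Z$, $B\in\mathcal C$ and $t>0$,
$$(B_0,t)\in\mathcal F\ \text{ and }\ F(B_0,t)=B\quad\Longleftrightarrow\quad\beta(B,t)=B_0 . \tag{5}$$

*$F$ is a bijection with continuous inverse.* By (5), the preimages of $B$ correspond to the solutions $t$ of $E(B,t)=1$. By (iv) there is exactly one solution $T(B)$ when $U(B)>1$, and none otherwise. Since $E$ is continuous and strictly decreasing in $t$, the function $T(B)$ is continuous. So is
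$$F^{-1}(B)=\big(\beta(B,T(B)),\,T(B)\big).$$
If $B\in\mathcal Z$, then $E(B,\tau)<1$ for every $\tau>0$. Hence $T(B')\to0$ as $B'\to B$.

*$F$ and $T_*$ are continuous.* Suppose that $(B_0^k,t_k)\in\mathcal F$ converges to a point $(B_0,t)$ of $\mathcal Z\times(0,\infty)$. The shapes $F(B_0^k,t_k)$ are bounded, because $I$ does not increase along a fall. By continuity of $\beta$, any limit point $B$ of these shapes satisfies $\beta(B,t)=B_0$. By (5), $(B_0,t)\in\mathcal F$ and $B=F(B_0,t)$.

This proves that $F$ is continuous and that $\mathcal F$ is closed in $\mathcal Z\times(0,\infty)$. The latter means that $T_*$ is upper semicontinuous. It is lower semicontinuous by continuous dependence on initial conditions.

*The map $\mathcal S$.* It is the restriction of $F$ to the graph of $T_*$, so it is an embedding. It takes values in $\partial\mathcal C$ by the Lemma. A fall from $\mathcal Z^\circ$ is nondegenerate before time $T_*$. Hence
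$$\mathcal S(\mathcal Z^\circ)=\{B\in\partial\mathcal C:\ U(B)>1,\ \det\beta(B,T(B))>0\},$$
which is open in $\partial\mathcal C$.

To see that $\mathcal S(\mathcal Z)$ is closed, let $B^k=\mathcal S(B_0^k)$ converge to $B$. Then $U(B)\ge1$. If $U(B)>1$, the continuity of $F^{-1}$ and of $T_*$ shows that $B\in\mathcal S(\mathcal Z)$.

Suppose that $U(B)=1$. Then $T_*(B_0^k)=T(B^k)\to0$. By (i) and the Cauchy–Schwarz inequality, every minimizer satisfies
$$|Y(T)-Y(0)|^2\le 2T\phi\le 2CT^{4/3}. \tag{6}$$
So $B_0^k\to B$, and $T_*(B_0^k)\to T_*(B)>0$. This is a contradiction. QED

## 9. Proof of the Proposition.

We use one outside result.

**Marchal's theorem** (Marchal [2002], Chenciner [2002]; for general $d$, Ferrario and Terracini [2004]). *Let $d\ge2$. A path of $N$ bodies in $\mathbb R^d$ which minimizes the action among $H^1$ paths with the same endpoints and duration has no collision at interior times, and solves Newton's equations there. The endpoints may be collisions.*

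**9.1. Continuity.** The following estimate is a version of one in Maderna [2012]. Fix a collision-free configuration $Z$ in $\mathbb R^n$. Given $X,X'$ and $\tau>0$, the path
$$\Big(X+\frac t\tau(X'-X)\Big)\oplus\min(t,\tau-t)^{2/3}Z,\qquad 0\le t\le\tau,$$
joins $X\oplus0$ to $X'\oplus0$. Its potential is at most that of the second summand. So its action is at most
$$\frac{|X-X'|^2}{2\tau}+C\tau^{1/3}.$$

Taking $X=X'=\sqrt B$ gives $\phi(B,T)\le CT^{1/3}$, using a path in dimension $2n$. Taking $X=\sqrt B$ and $X'=\sqrt{B'}$, and concatenating, gives
$$\phi(B',T+\tau)\le\phi(B,T)+\frac{|\sqrt B-\sqrt{B'}|^2}{2\tau}+C\tau^{1/3}.$$
A linear change of time gives
$$\phi(B,T')\le\max(T/T',\,T'/T)\,\phi(B,T). \tag{7}$$
These inequalities, together with the same ones with the two points exchanged, show that $\phi$ is continuous.

**9.2. Minimizers are falls.** Fix $d\ge 2n$, and let $\phi_d$ be the infimum over paths in $\mathbb R^d$. It is finite by 9.1. It is attained by the direct method: the final shape is fixed, the action bounds the $H^1$ norm, and the action is weakly lower semicontinuous.

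Let $Y$ attain $\phi_d$, and extend it evenly to $[-T,T]$. Any path with the same endpoints and duration splits into two halves, each of action at least $\phi_d$. So the extension minimizes with fixed endpoints. By Marchal's theorem it is a collision-free solution on $(-T,T)$. Being even, it has $\dot Y(0)=0$.

Thus $Y=Y(0)\Phi$ is a fall, and it lies in a subspace of dimension at most $n$. Consequently $\phi_d=\phi_n$ for all $d\ge2n$, and this common value is $\phi$.

Now let $Y$ be any minimizer for $\phi$. We may regard it as a path in dimension at least $2n$, so it is a fall, and (3) holds. Suppose that $\xi\Phi(t_1)=0$ for some $t_1<T$ and some row vector $\xi\neq0$. Let $\eta=\xi\Phi$ on $[0,t_1]$ and $\eta=0$ afterwards. Integration by parts gives $Q(\eta)=0$.

By (3), $\eta$ then minimizes $Q$, so it solves $\ddot\eta=-\eta A$ across $t_1$. Since it vanishes after $t_1$, it vanishes identically. This contradicts $\eta(0)=\xi$. Hence $T\le T_*$.

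**9.3. Convexity and uniqueness.** Let $Y$ and $Y'$ be minimizers for $(B,T)$ and $(B',T)$, and let $0<\lambda<1$. Consider
$$\sqrt{1-\lambda}\,Y\oplus\sqrt\lambda\,Y' .$$
At each time, its shape and its kinetic energy are the corresponding convex combinations of those of $Y$ and $Y'$. By convexity of $U$, its action is at most $(1-\lambda)\mathcal A(Y)+\lambda\mathcal A(Y')$. The inequality is strict unless $Y$ and $Y'$ have the same path of shapes.

This proves that $\phi$ is convex in $B$. Taking $B=B'$ proves uniqueness.

Let $(B_k,T_k)\to(B,T)$. Choose minimizers in dimension $n$, and rescale their time intervals to $[0,T]$. They are bounded in $H^1$, so every subsequence has a further subsequence converging weakly and uniformly. The limit is a minimizer for $(B,T)$, by lower semicontinuity of the action and continuity of $\phi$. By uniqueness, $\beta(B_k,T_k)\to\beta(B,T)$. This completes (i) and (ii).

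**9.4. Falls are minimizers.** Let $X$ be a fall, with its matrices $B(t)$, $A(t)$ and $S(t)$, and let $T<T_*$. Let $Y$ be any $H^1$ path, in any dimension, with shape $B_Y(t)$ and with $B_Y(T)=B(T)$. Since $S$ is symmetric, (4) gives
$$|\dot Y|^2-\operatorname{tr}(AB_Y)=|\dot Y-YS|^2+\frac{d}{dt}\operatorname{tr}(SB_Y).$$
Combine this with (2), and use $S(0)=0$:
$$\mathcal A(Y)\ \ge\ \tfrac12\operatorname{tr}\big(S(T)B(T)\big)+\int_0^T\Big(U(B)+\tfrac12\operatorname{tr}(AB)\Big)dt+\tfrac12\int_0^T|\dot Y-YS|^2dt .$$
For $Y=X$ equality holds and the last term vanishes. The other two terms do not depend on $Y$. So $X$ is a minimizer on $[0,T]$.

Now let $T\to T_*$. The Lemma and the continuity of $\phi$ show that $X$ is a minimizer on $[0,T_*]$ as well, even if it ends in a collision. With 9.2, this proves (iii).

**9.5. Waiting.** Fix $B$ and drop it from the notation. Let $K$ and $V$ be the integrals of the kinetic energy and of $U$ along the minimizer of duration $T$. Its energy is $-E(T)$, so $V-K=TE(T)$. A linear change of time gives
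$$\phi(T')\le \frac{T}{T'}K+\frac{T'}{T}V,$$
with equality at $T'=T$. The derivative of the right side at $T'=T$ is $E(T)$. So $\phi'=E$ wherever $\phi$ is differentiable. By (7), $\phi$ is locally Lipschitz in $T$, and by (ii), $E$ is continuous. Hence $\phi'=E$ everywhere.

Let $T'>T$. Consider the path which waits at the starting point of the minimizer for a time $T'-T$, and then follows the minimizer. Its action is $(T'-T)E(T)+\phi(T)$. It is not a solution, since (1) has no equilibria. By 9.2 it is not a minimizer. Therefore
$$\int_T^{T'}E(t)\,dt=\phi(T')-\phi(T)<(T'-T)\,E(T)\qquad\text{for all }T<T'. \tag{8}$$

Suppose that $E(T_2)\ge E(T_1)$ for some $T_1<T_2$. Then the minimum of $E$ on $[T_1,T_2]$ is attained at some $T<T_2$, and (8) fails with $T'=T_2$. So $E$ is strictly decreasing.

As $T\to0$, inequality (6) gives $\beta(B,T)\to B$, and so $E\to U(B)$. As $T\to\infty$, the bound $TE\le V\le\phi\le CT^{1/3}$ gives $E\to0$. This proves (iv). QED

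## Bibliography.

T. A. Agekyan and Zh. P. Anosova, [1967], A study of the dynamics of triple systems by means of statistical sampling, *Astron. Zh.* **44**, 1261.

A. Albouy and A. Chenciner, [1998], Le problème des n corps et les distances mutuelles, *Invent. Math.* **131**, 151–184.

V. Barutello and S. Terracini, [2004], Action minimizing orbits in the n-body problem with simple choreography constraint, *Nonlinearity* **17**, 2015–2039.

K. Bezdek and R. Connelly, [2002], Pushing disks apart: the Kneser–Poulsen conjecture in the plane, *J. Reine Angew. Math.* **553**, 221–236.

A. Chenciner, [2002], Action minimizing solutions of the Newtonian n-body problem: from homology to symmetry, *Proc. ICM Beijing*, vol. III, 279–294.

A. Chenciner and J. Féjoz, [2009], Unchained polygons and the N-body problem, *Regul. Chaotic Dyn.* **14**, 64–115.

[Eight, 2026], The figure eight is the unique action minimiser in its symmetry class, arXiv:2612.12537.

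D. Ferrario and S. Terracini, [2004], On the existence of collisionless equivariant minimizers for the classical n-body problem, *Invent. Math.* **155**, 305–362.

M. Link, L. Osburg, M. Scholz and M. Quaschner, [2026], Dropping three bodies: moment of inertia and side ordering, arXiv:2611.41774.

E. Maderna, [2012], On weak KAM theory for N-body problems, *Ergodic Theory Dynam. Systems* **32**, 1019–1041.

C. Marchal, [2002], How the method of minimization of action avoids singularities, *Celestial Mech. Dynam. Astronom.* **83**, 325–353.

R. Moeckel, R. Montgomery and A. Venturelli, [2012], From brake to syzygy, *Arch. Ration. Mech. Anal.* **204**, 1009–1060.

R. Montgomery, [2001], Infinitely many eclipses, arXiv preprint; published as Infinitely many syzygies, *Arch. Ration. Mech. Anal.* **164** (2002), 311–340.

R. Montgomery, [2019], Oscillating about coplanarity in the 4 body problem, *Invent. Math.* **218**, 113–144.

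R. Montgomery, [2023], Brake orbits fill the N-body Hill region, *Regul. Chaotic Dyn.* **28**, 374–394.

K. Tanikawa, H. Umehara and H. Abe, [1995], A search for collision orbits in the free-fall three-body problem I, *Celestial Mech. Dynam. Astronom.* **62**, 335–362.

A. Tsygvintsev, [2023], On the existence of generalised syzygies in the planar three-body problem, *C. R. Math. Acad. Sci. Paris* **361**.
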